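\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Si}{\mathcal{S}}

\begin{document}

\title{A characterization of Exel-Laca algebras and ultragraph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L55, 46L35}
\keywords{ultragraph algebras, Exel-Laca algebras, graph algebras,
AF-algebras, stable isomorphism}

\begin{abstract}
Exel-Laca algebras, ultragraph algebras and graph algebras are known
to coincide up to stable isomorphism. We determine exactly which
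$C^*$-algebras in this common class are isomorphic to Exel-Laca
algebras, and which to ultragraph algebras. In particular, a
$C^*$-algebra without finite-dimensional representations is an
Exel-Laca algebra if and only if it is stably isomorphic to a graph
algebra and has an approximate unit of projections. An AF-algebra is
an Exel-Laca algebra if and only if it has no character, has no
nonzero finite-dimensional ideal, and has a discrete space of
$n$-dimensional irreducible representations for each $n$.
\end{abstract}

\maketitle

\section{Introduction}

Graph algebras and the Exel-Laca algebras of \cite{EL} extend the
Cuntz-Krieger algebras in two different directions, and in
\cite{Tom1} Tomforde introduced ultragraph algebras as a class
containing both. The three classes are distinct. An Exel-Laca algebra
that is not a graph algebra appears in \cite{RS}, and
\cite[\S5]{Tom2} exhibits an ultragraph algebra belonging to neither
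of the other classes. That algebra fails to be an Exel-Laca algebra
because it has exactly one character. This raises the problem of
finding all the obstructions, and so of saying which $C^*$-algebras
these constructions produce.

Up to stable isomorphism there is no obstruction: Katsura, Muhly,
Sims and Tomforde proved that the three classes then agree
\cite{KMST2}. The question of actual isomorphism was taken up for
AF-algebras by Katsura, Sims and Tomforde \cite{KST}. They found a
number of necessary conditions and of sufficient conditions, and
showed in particular that an AF-algebra with no finite-dimensional
quotient is an Exel-Laca algebra. Realization as a graph algebra was
studied further in \cite{EKRT} and \cite{AGR}. To our knowledge, no
intrinsic characterization of Exel-Laca algebras or of ultragraph
algebras has been available, even among AF-algebras.

In this paper we solve the problem for both classes, with no
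restriction on the ideal lattice or the real rank. Apart from the need
for an approximate unit of projections, the answer is expressed through
a family of irreducible representations that we call \emph{thin}. In
real rank zero these are just the finite-dimensional ones. In general
they also include representations like the identity representation of
the Toeplitz algebra. Theorem~\ref{EL} says that the Exel-Laca algebras
are singled out by three conditions: no thin representation is a
character, none comes from an elementary ideal, and together they form
a discrete set. Theorem~\ref{ultra} gives the corresponding conditions
for ultragraph algebras. Both theorems take the stable isomorphism
classes of graph algebras as given, and we do not describe those
classes abstractly. All AF-algebras belong to them, so for AF-algebras
our criteria make no reference to graphs.

In \S\ref{markov} we describe ultragraph algebras by local
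homeomorphisms with countable Markov partitions, and in \S\ref{thin}
we find the thin representations in this picture. In \S\ref{rooted}
we present every candidate algebra by a rooted graph and develop ways
of changing the graph. Our use of spanning forests follows Crisp's
treatment of corners \cite{Cri}, and is related to the passage from
Bratteli diagrams to ultragraphs in \cite{KST}. One step uses
classification theory. It is an infinite Cuntz splice, justified by
Cuntz's substitution argument (see \cite{Ror, ERRS}) and a theorem of
Eilers and Tomforde \cite{ET}.

The two characterizations are proved in \S\ref{main}. We finish in
\S\ref{conseq} with consequences and examples. One consequence is that
a $C^*$-algebra with finitely many ideals is an ultragraph algebra as
soon as it is stably isomorphic to a graph algebra. It is then an
Exel-Laca algebra unless it has a character or a finite-dimensional
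summand. For such algebras, therefore, the obstruction found in
\cite{Tom2} is essentially the only one.

\section{Ultragraph Algebras and Markov Systems}\label{markov}

An \emph{ultragraph} $\G=(G^0,\G^1,r,s)$ has countable sets of
vertices and edges. Each edge $e$ has a source $s(e)\in G^0$ and a
nonempty range $r(e)\subseteq G^0$. Let $\G^0$ be the lattice of sets
generated by $\emptyset$, the singletons and the ranges. The algebra
$C^*(\G)$ is universal for partial isometries $s_e$ with orthogonal
ranges and projections $p_F$, $F\in\G^0$, such that
\begin{gather*}
p_\emptyset=0,\qquad p_Fp_{F'}=p_{F\cap F'},\qquad
p_{F\cup F'}=p_F+p_{F'}-p_{F\cap F'},\\
s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad
p_v=\sum_{s(e)=v}s_es_e^*\ \text{ if }0<|s^{-1}(v)|<\infty .
\end{gather*}
Sinks and infinite emitters are \emph{singular} vertices. Graphs are
the ultragraphs whose ranges are singletons. By
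\cite[Theorem~4.5]{Tom1}, the Exel-Laca algebras (of countable
matrices with no zero row) are the algebras of the ultragraphs in which
every vertex emits exactly one edge. A \emph{return path} at a vertex
of a graph is a path of positive length that begins and ends there and
does not visit it in between.

\begin{definition}
Let $X$ be a second countable locally compact Hausdorff space, and let
$\{Z_e\}$ be a countable family of disjoint nonempty compact open
sets, called \emph{cells}. Let $\sigma\colon U:=\bigcup_eZ_e\to X$
carry each $Z_e$ homeomorphically onto an open set $R_e$, called its
\emph{range}. A compact open set is \emph{cellular} if it contains
every cell that it meets. These data form a \emph{Markov system} if
every range is cellular and the sets
\[
\{x:\sigma^{j-1}x\in Z_{e_j}\text{ for }1\le j\le n,\ \sigma^nx\in W\},
\qquad n\ge0,\ W\text{ cellular},
\]
form a base for the topology.
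\end{definition}

The points of $Y:=X\setminus U$ are \emph{singular}. Each has a
neighborhood base of cellular sets. The \emph{itinerary} of $x$ is the
finite or infinite sequence of cells containing $x,\sigma x,\dots$.
The \emph{transition graph} has the cells as vertices, with an arrow
$e\to f$ when $Z_f\subseteq R_e$. Each of its infinite paths is the
itinerary of exactly one point.

We write $C^*(X)$ for the algebra of the amenable \'etale groupoid
\[
\{(x,m-n,x'):\sigma^mx=\sigma^nx'\}
\]
of \cite{Ren}, and $C^*(O)$ for that of its restriction to a locally
closed invariant set $O$. The integer coordinate gives a gauge action
of $\T$. The algebra is generated by the projections $1_W$, with $W$
cellular, and the indicator functions $S_e$ of the sets
$\{(x,1,\sigma x):x\in Z_e\}$. These satisfy $S_e^*S_e=1_{R_e}$ and
$S_eS_e^*=1_{Z_e}$. We write $[x]$ for the orbit of $x$, and $\pi_x$
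for the natural irreducible representation on $\ell^2([x])$. An orbit
is \emph{periodic} if its isotropy is nontrivial. An orbit contains at
most one singular point, and a periodic orbit contains none.

\begin{lemma}\label{itin}
Let $Q$ be a closed invariant subset of a Markov system.
\begin{enumerate}
\item If $x$ has an infinite itinerary all of whose cells meet $Q$,
then $x\in Q$.
\item Suppose $Q$ contains only finitely many periodic orbits. Then a
cell meeting $Q$ has at most one return path in the transition graph.
Hence a point of $Q$ with an infinite itinerary in finitely many cells
has a periodic orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1e_2\dots$ be the itinerary in (1). A point of $Q\cap Z_{e_n}$
has a preimage under $\sigma^{n-1}$ whose itinerary begins with
$e_1\dots e_n$. These preimages lie in $Q$ and converge to $x$.

A cell with a path to a cell meeting $Q$ also meets $Q$. So in (2),
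two different return paths could be concatenated to give infinitely
many periodic orbits in $Q$, by (1). An infinite itinerary in finitely
many cells visits some cell infinitely often, and therefore eventually
repeats one return path.
\end{proof}

We call an ideal a \emph{$p$-ideal} if it is generated by its
projections.

\begin{lemma}\label{ideals}
The $p$-ideals of $C^*(X)$ are its gauge-invariant ideals, and these
are the ideals $C^*(O)$ with $O$ open and invariant. The quotient by
$C^*(O)$ is $C^*(X\setminus O)$, which is unital exactly when
$X\setminus O$ is compact. If $[x]$ is not periodic, then
$\ker\pi_x=C^*(X\setminus\overline{[x]})$.
\end{lemma}

\begin{proof}
The description of the quotient is standard for amenable \'etale
groupoids, and $C^*(O)$ is generated by the projections in $C_0(O)$.
A $p$-ideal is gauge invariant because homotopic projections are
equivalent. If $J$ is gauge invariant, write $J\cap C_0(X)=C_0(O)$.
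The equivariant map $C^*(X\setminus O)\to C^*(X)/J$ is injective on
$C_0(X\setminus O)$. It is then injective on the fixed-point algebra,
which is the algebra of an amenable principal groupoid, and so it is
injective. Finally, if $[x]$ is not periodic, the gauge action is
implemented by diagonal unitaries on $\ell^2([x])$, so $\ker\pi_x$ is
gauge invariant.
\end{proof}

\begin{definition}
A \emph{vertex structure} on a Markov system is a set $Y_0\subseteq Y$
together with disjoint cellular sets $V_y$, $y\in Y_0$, such that
$V_y\cap Y=\{y\}$ and
\begin{enumerate}
\item[(V1)] each range either contains or misses each $V_y$;
\item[(V2)] the ranges cover $Y\setminus Y_0$ and separate its points;
\item[(V3)] $U\cup Y_0$ is dense in $X$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{model}
The ultragraph algebras are the algebras of the Markov systems that
have a vertex structure. The Exel-Laca algebras are the algebras of
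those that have one with $Y_0=\emptyset$.
\end{proposition}

\begin{proof}
Suppose we have a vertex structure. We may take $V_y=\{y\}$ when $y$
is isolated, so that each $V_y$ contains either no cell or infinitely
many. Define an ultragraph $\G$ whose vertices are the sets $V_y$ and
the cells outside them, and whose edges are the cells. Let $s(e)$ be
the vertex containing $Z_e$, and let $r(e)$ be the set of vertices
contained in $R_e$. If $Y_0=\emptyset$, every vertex emits one edge.

Let $\mathcal B$ be the ring of subsets of $X$ generated by the
vertices and the ranges. By (V1) and (V3), a member of $\mathcal B$ is
determined by the vertices it contains. Thus each $r(e)$ is nonempty,
and each $F\in\G^0$ corresponds to a unique $W_F\in\mathcal B$. The
elements $S_e$ and $1_{W_F}$ satisfy the relations of $C^*(\G)$. Since
$1_{W_F}\ne0$ for $F\ne\emptyset$, the gauge-invariant uniqueness
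theorem \cite[Theorem~6.8]{Tom1} shows that the resulting map
$C^*(\G)\to C^*(X)$ is injective. The ring $\mathcal B$ covers $Y$ and
separates its points. So any cellular set agrees on $Y$ with a member
of $\mathcal B$, and by compactness differs from it by finitely many
cells. Hence the map is onto.

Conversely, let $\G$ be an ultragraph and let $\Omega$ be the Stone
space of the ring of sets generated by $\G^0$. Then $G^0$ is a dense
set of isolated points of $\Omega$. As in \cite{KMST1}, form the
topological graph with vertex space $\Omega$ and edge space
$\bigsqcup_e\overline{r(e)}$, and let $X$ be its boundary path space
\cite{KL}. Explicitly, let $Y$ consist of $\Omega\setminus G^0$ and
the singular vertices. Then $X$ consists of $Y$, the infinite paths of
$\G$, and the words $e_1\dots e_ny$ with $e_1\dots e_n$ a path and
$y\in Y\cap\overline{r(e_n)}$.

Let $Z_e$ be the set of points beginning with $e$, let $\sigma$ delete
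the first edge, and let $W_F$ be the set of points with source in
$\overline F$. This is a Markov system with $R_e=W_{r(e)}$, and
$C^*(\G)\cong C^*(X)$ by the argument above. Let $Y_0$ be the set of
singular vertices and put $V_v=W_{\{v\}}$. Conditions (V1) and (V3)
are clear. A point of $\Omega\setminus G^0$ is an ultrafilter
containing no finite set. It therefore contains some $r(e)$ and is
determined by which of them it contains. This is (V2).
\end{proof}

\section{Thin Representations}\label{thin}

A $C^*$-algebra is \emph{elementary} if it is isomorphic to the
compact operators on a nonzero Hilbert space. We identify equivalent
representations, and we regard an irreducible representation of a
subquotient of $A$ as a representation of $A$.

\begin{definition}
Let $\Si$ be a set of irreducible representations of $A$.
\begin{enumerate}
\item A quotient $A/J$ is \emph{$\Si$-finite} if there are $p$-ideals
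$J=J_0\subset\dots\subset J_n=A$, $n\ge0$, such that each
$J_i/J_{i-1}$ is either Morita equivalent to $C(\T)$, or elementary
with its irreducible representation in $\Si$.
\item An irreducible representation $\pi$ is \emph{thin} if
$A/\ker\pi$ is unital and $\{\pi\}$-finite.
\item $\Si$ is \emph{discrete} if for each $\pi\in\Si$ there are
projections $p,q\in A$ such that $\pi$ is the unique $\rho\in\Si$ with
$\rho(p)=1$ and $\operatorname{rank}\rho(q)=1$.
\item A finite set $\Si$ is \emph{isolated} if there is a projection
$p\in A$, with $\pi(p)=1$ for all $\pi\in\Si$, such that every
irreducible $\rho$ with $\rho(p)=1$ vanishes on
$\bigcap_{\pi\in\Si}\ker\pi$.
\end{enumerate}
\end{definition}

If $A$ has real rank zero, all ideals are $p$-ideals and no
subquotient is Morita equivalent to $C(\T)$. The thin representations
are then the finite-dimensional irreducible ones. In the rest of this
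section $A=C^*(X)$ for a Markov system.

\begin{lemma}\label{finite}
Let $Q$ be closed and invariant. Then $C^*(Q)$ is $\Si$-finite if and
only if $Q$ consists of finitely many orbits, and $\pi_x\in\Si$ for
each of these orbits $[x]$ that is not periodic.
\end{lemma}

\begin{proof}
The algebra of a discrete orbit is Morita equivalent to $C(\T)$ if the
orbit is periodic, and is elementary otherwise. If $Q$ is a nonempty
finite union of orbits, it is countable and so has an isolated point.
The orbit of this point is open and discrete. Removing it and
repeating gives the required series.

Conversely, each factor of such a series has the form $C^*(O)$. Its
nonzero projections are full, so $O$ is minimal. Its irreducible
representations are by compact operators, so each orbit meets each
compact open subset of $O$ in a finite set. Thus $O$ is a single
discrete orbit.
\end{proof}

For $y\in Y$ let $B(y)$ be the set of cells meeting $[y]$. It consists
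of the cells with a path, possibly of length zero, to a cell whose
range contains $y$. We call $y$ \emph{thin} if $B(y)$ is finite and
each cell of $B(y)$ has at most one return path.

\begin{lemma}\label{thinpoints}
The thin representations are the $\pi_y$ with $y$ a thin point. For
such $y$:
\begin{enumerate}
\item $\overline{[y]}$ is compact and $y$ is its only singular point;
\item $\pi_y$ is one-dimensional if and only if $y$ lies in no range;
\item $\pi_y$ is nonzero on an elementary ideal of $A$ if and only if
$y$ is isolated in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is thin, then $\overline{[y]}$ lies in the compact set
$\{y\}\cup\bigcup_{e\in B(y)}Z_e$. This gives (1). A point of
$\overline{[y]}\setminus[y]$ has an infinite itinerary in $B(y)$, and
so lies in one of finitely many periodic orbits. By
Lemmas~\ref{ideals} and~\ref{finite}, $\pi_y$ is thin.

Conversely, let $\pi$ be thin and write $A/\ker\pi=C^*(Q)$ with $Q$
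compact. The lowest factor of the series is an ideal of a primitive
algebra, so it is primitive and hence elementary. Thus $\pi=\pi_x$,
where $[x]$ is open and discrete in $Q$ and is not periodic. The
finitely many other orbits of $Q$ are periodic. If $Q\subseteq U$,
then $Q$ meets only finitely many cells, and Lemma~\ref{itin}(2) makes
$[x]$ periodic. So $[x]$ contains a singular point $y$. Now
$Q\setminus\{y\}$ is a compact subset of $U$, so $B(y)$ is finite, and
$y$ is thin by Lemma~\ref{itin}(2).

Statement (2) is clear. For (3), an elementary ideal is a $p$-ideal.
By the proof of Lemma~\ref{finite}, the elementary ideals are therefore
the algebras of the open discrete orbits that are not periodic.
\end{proof}

Two singular points are \emph{twins} if they lie in exactly the same
ranges. Twins have the same set $B(y)$, so a twin of a thin point is
thin. If $y$ lies in some range, its class of twins is compact.

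\begin{lemma}\label{twins}
\begin{enumerate}
\item If $y_n\to y$ and each $y_n$ is a twin of $y$, then up to
unitary equivalence $\|\pi_{y_n}(a)-\pi_y(a)\|\to0$ for all $a\in A$.
\item Let $M$ be a set of thin points. Then $\{\pi_y:y\in M\}$ is
discrete if and only if no $y\in M$ is a limit of its twins in
$M\setminus\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the orbits of twins by matching itineraries. Then
$\pi_{y_n}(S_e)=\pi_y(S_e)$ for all $n$ and $e$. For cellular $W$ we
have $\pi_{y_n}(1_W)=\pi_y(1_W)$ for large $n$. This proves (1), and
the forward implication in (2) follows.

For the converse, let $y\in M$. Choose a cellular neighborhood $W$ of
$y$ that contains no other twin of $y$ in $M$, misses the cells of
$B(y)$, and is contained in or disjoint from $R_e$ for each
$e\in B(y)$. Put $P=W\cup\bigcup_{e\in B(y)}Z_e$. Then $\pi_y(1_P)=1$
and $\pi_y(1_W)$ has rank one. If the same holds for $y'\in M$, then
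$y'\in W$ and the rest of $[y']$ lies in the cells of $B(y)$. So $y'$
lies in no $R_e$ with $e\notin B(y)$. It is therefore a twin of $y$,
and $y'=y$.
\end{proof}

\begin{lemma}\label{isolated}
Let $S$ be a finite set of thin points and let
$Q=\bigcup_{y\in S}\overline{[y]}$. Then $\{\pi_y:y\in S\}$ is
isolated if and only if some compact open set $P\supseteq Q$ contains
no orbit outside $Q$.
\end{lemma}

\begin{proof}
The intersection of the kernels is $C^*(X\setminus Q)$. Given $P$,
take $p=1_P$. If $\rho(p)=1$, then $\rho$ vanishes on
$C_0(X\setminus P)$, which generates the ideal $C^*(X\setminus Q)$.

Conversely, given $p$, choose a compact open set $P_0\supseteq Q$.
Then $p-1_{P_0}$ lies in $C^*(X\setminus Q)$. So it is within $1/2$ of
a function supported on arrows whose sources lie in a compact open set
$L\subseteq X\setminus Q$. Put $P=P_0\setminus L$. If
$[x]\subseteq P$, then $\|\pi_x(p)-1\|\le1/2$, so $\pi_x(p)=1$. Hence
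$\pi_x$ vanishes on $C^*(X\setminus Q)$, and $x\in Q$.
\end{proof}

\section{Rooted Graphs}\label{rooted}

We shall want our graphs to have the following property.

\medskip
\noindent\textbf{Condition ($\infty$):} Every strongly connected
component that contains two different cycles is infinite.
\medskip

\noindent Here cycles are simple and are taken up to rotation.

\begin{lemma}\label{splice}
Every graph algebra is stably isomorphic to the algebra of a
row-finite graph with no sinks that satisfies Condition~($\infty$).
\end{lemma}

\begin{proof}
We first compare two particular graphs. Let $F_1$ consist of a vertex
$u$ with two loops, an edge from $u$ to a sink $q$, and an infinite
head $\cdots\to h_2\to h_1\to h_0=u$. Form $F_2$ from $F_1$ by adding
vertices $a_n,b_n$ for $n\ge1$, with a loop at each. Add also an edge
in each direction between $a_n$ and $b_n$, and between $a_{n-1}$ and
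$a_n$, where $a_0=u$.

The $K$-theory of a graph algebra is the cokernel and kernel of the
map $v\mapsto\sum_{s(e)=v}r(e)-v$, defined on the free abelian group
on the nonsingular vertices \cite{RS}. For $F_2$ the images of the
vertices are
\[
h_{n-1}-h_n,\qquad u+q+a_1,\qquad a_n,\qquad b_n+a_{n-1}+a_{n+1}
\qquad(n\ge1),
\]
and for $F_1$ they are $h_{n-1}-h_n$ and $u+q$. In each case these
vectors, together with $q$, form a basis. So $K_1(C^*(F_i))=0$ and
$K_0(C^*(F_i))=\Z[p_q]$, with $[p_u]=-[p_q]$. In particular every
class is positive. Each $C^*(F_i)$ has exactly one proper nonzero
ideal. It is the copy of $\K$ in which $p_q$ is a minimal projection,
and the quotient has zero $K$-theory.

By \cite[Theorem~4.5]{ET}, graph algebras with exactly one proper
nonzero ideal are classified up to stable isomorphism by the six-term
sequence with ordered $K_0$-groups. Both of our algebras are stable,
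since every vertex is reached from infinitely many others \cite{Tom3}.
So there is an isomorphism $\psi\colon C^*(F_1)\to C^*(F_2)$. The
minimal projections $\psi(p_q)$ and $p_q$ are equivalent. Hence
$\psi(p_u)$ and $p_u$ have the same class. They are full and properly
infinite, so they too are equivalent \cite{Cun}. By stability we may
conjugate by a multiplier unitary to arrange that $\psi(p_u)=p_u$ and
$\psi(p_q)=p_q$.

Now let $E$ be a graph. By \cite{DT} we may assume that it is
row-finite with no sinks. We make the following changes simultaneously
in every finite component $C$ that contains two different cycles.
Choose $u\in C$ with different return paths $\mu$ and $\nu$. Let
$\mathcal P$ be the finite set of paths $\alpha e$, with $e$ an edge,
such that $\alpha$ is a proper (possibly trivial) initial segment of
$\mu$ or $\nu$ and $\alpha e$ is not. Replace the edges emitted by $u$
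with edges $[\beta]$ from $u$ to $r(\beta)$, for $\beta\in\mathcal P$.
The algebra does not change, since
\[
s_{[\beta]}\mapsto s_\beta
\qquad\text{and}\qquad
s_e\mapsto\sum_{e\gamma\in\mathcal P}s_{[e\gamma]}s_\gamma^*
\]
define inverse homomorphisms. (The paths $\gamma$ use only unchanged
edges.) Every cycle on the vertices of $C$ still reaches $u$ and is
reached from $u$, and $u$ now has the two loops $[\mu]$ and $[\nu]$.

Next add a head at $u$ and an edge from $u$ to a new vertex $q$, and
let $q$ emit the edges $[\beta]$ with $\beta\ne\mu,\nu$ in place of
$u$. The old algebra is a full corner of the new one. If there are no
such $\beta$, we omit $q$, which amounts to imposing the relation
$p_q=0$. Call the resulting graph $E_1$, and let $E_2$ be obtained by
enlarging each copy of $F_1$ to $F_2$. Then $E_2$ is row-finite, has
no sinks, and satisfies Condition~($\infty$).

The algebra $C^*(E_i)$ is universal for orthogonal homomorphic images
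of $C^*(F_i)$, one for each $C$, together with the generators
belonging to the remaining vertices and edges. Apart from
orthogonality, the relations involve these images only through the
projections $p_u$ and $p_q$. Hence $\psi$ induces an isomorphism
$C^*(E_1)\cong C^*(E_2)$.
\end{proof}

\begin{definition}
A nonzero $C^*$-algebra is \emph{admissible} if it is stably
isomorphic to a graph algebra and has an increasing sequence of
projections as an approximate unit.
\end{definition}

A graph $E$ is \emph{rooted} if it is row-finite, has no sinks, and
every vertex is reached from a source. A \emph{route} is a finite path
beginning at a source. Let $Z(v)$ be the compact space of infinite
paths from a vertex $v$, and let $X_E$ be the space of infinite paths
from sources. Two infinite paths are \emph{equivalent} if they have a
common tail. Let $\Gamma_E$ be the restriction to $X_E$ of the path
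groupoid of \cite{KPRR}. Its arrows are the triples
$(\alpha x,|\alpha|-|\beta|,\beta x)$ with $\alpha$ and $\beta$ routes.

\begin{proposition}\label{present}
Every admissible algebra $A$ is isomorphic to $C^*(\Gamma_E)$ for a
rooted graph $E$ satisfying Condition~($\infty$).
\end{proposition}

\begin{proof}
Regard $A$ as a hereditary subalgebra of $C^*(F)\otimes\K$, with $F$
as in Lemma~\ref{splice}. Every projection there is equivalent to a
finite direct sum of vertex projections
\cite[Theorems~3.5 and~7.1]{AMP}. So $A$ contains countably many
orthogonal projections $q_i\sim p_{v_i}$ whose finite sums form an
approximate unit. For each $i$, add to $F$ a source with a single edge
to $v_i$. The equivalences identify $A$ with the corner of the new
graph algebra determined by the new sources. Deleting the vertices not
reached from these sources gives $E$.
\end{proof}

A \emph{forest} in a rooted graph is a set $T$ of edges, at most one
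entering each vertex, such that every edge of $T$ lies on a route in
$T$. Its vertices are the sources of $E$ and the ranges of its edges.
It is \emph{spanning} if these are all the vertices of $E$. Spanning
forests exist: choose for each vertex that is not a source the last
edge of a shortest route to it.

For a spanning forest $T$, let $\tau(v)$ be the route to $v$ in $T$,
and put $N(v)=\{\tau(v)x:x\in Z(v)\}$. For each edge $f\notin T$ define
\[
Z_f=\{\tau(s(f))fx:x\in Z(r(f))\},\qquad
\sigma\big(\tau(s(f))fx\big)=\tau(r(f))x .
\]

\begin{lemma}\label{forest}
These data form a Markov system on $X_E$ whose groupoid is isomorphic
to $\Gamma_E$. The range of $f$ is $N(r(f))$, the singular points are
the paths in $X_E$ lying in $T$, and $B(y)$ is the set of edges outside
$T$ that lead to a vertex of $y$. If $B(y)$ is finite, then only
finitely many edges off $y$ lead to $y$, and under
Condition~($\infty$) the point $y$ is thin.
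\end{lemma}

\begin{proof}
The sets $N(v)$ are cellular. Suppose the edges of a route $\alpha$
outside $T$ are $f_1,\dots,f_n$, and write $n(\alpha)=n$. Then $x$
begins with $\alpha$ exactly when its itinerary begins with
$f_1\dots f_n$ and $\sigma^nx\in N(r(\alpha))$. So we have a Markov
system. The map
\[
(\alpha x,|\alpha|-|\beta|,\beta x)\mapsto
(\alpha x,n(\alpha)-n(\beta),\beta x)
\]
is a continuous open homomorphism onto its groupoid. It is injective
because every cycle has an edge outside $T$.

An edge leading to $y$ lies on $y$, or in $B(y)$, or on $\tau(s(f))$
for some $f\in B(y)$. An edge leading to a member of $B(y)$ is of one
of the last two kinds. So if $B(y)$ is finite, any component
containing one of its edges is finite. Under Condition~($\infty$) such
a component is a single cycle, and $y$ is thin.
\end{proof}

We next describe how to change $E$ without changing $\Gamma_E$. Let
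$W$ be a set of vertices containing the sources. For each $w\in W$
choose finitely many paths of positive length from $w$ to $W$, called
\emph{blocks}, such that every infinite path from $w$ begins with
exactly one of them. Every infinite path starting in $W$ is then cut
uniquely into blocks. Let $E'$ be the graph with vertex set $W$ and
the blocks as edges. We call $E'$ a \emph{recoding} of $E$ if it is
rooted, has the same sources, and whenever infinite paths $\alpha x$
and $\beta x$ start in $W$, some position in $x$ is a cut point of
both.

\begin{lemma}\label{recode}
If $E'$ is a recoding of $E$, then cutting into blocks identifies
$\Gamma_E$ with $\Gamma_{E'}$. If $E$ satisfies Condition~($\infty$),
so does $E'$.
\end{lemma}

\begin{proof}
Expanding blocks is a homeomorphism of path spaces, and it induces a
continuous open injective homomorphism $\Gamma_{E'}\to\Gamma_E$. The
condition on cut points makes this homomorphism onto.

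Suppose a component of $E'$ contains two different cycles, and let $v$
be a vertex on one of them, say $c$. They give inequivalent periodic
paths in the component $C$ of $v$ in $E$, so $C$ is infinite. By
K\"onig's lemma, $C$ contains an infinite path from $v$ with distinct
vertices. Each of its cut points $w$ is reached from $v$ in $E'$.
There is also a path of $E$ from $w$ with tail $ccc\dots$, and cutting
it into blocks shows that $w$ reaches $v$ in $E'$. So the component of
$v$ in $E'$ is infinite.
\end{proof}

The recoding we need most produces small ranges. Let $T$ be a spanning
forest. Subdivide each edge outside $T$ and add its first half to $T$.
This affects neither the Markov system nor Condition~($\infty$). List
the edges now outside $T$ as $f_1,f_2,\dots$. The \emph{gate}
$g_n=s(f_n)$ emits only $f_n$. A path is \emph{$n$-low} if it uses only
edges of $T$ and edges $f_j$ with $j<n$.

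Given integers $d_n\ge n$, choose $\ell_n$ so large that each $r(f_j)$,
$j\le n$, that is reached from $r(f_n)$ by an $n$-low path is reached
by one of length at most $\ell_n-d_n$. The blocks from $g_n$ are the
paths $f_n\mu$, where $\mu$ is stopped as soon as it has length
$\ell_n$ or ends at a gate $g_j$ with $j\ge n$. The blocks from any
other vertex are single edges. We call the resulting graph $E'$ the
\emph{unrolling} of $(E,T)$. Note that $T$ is a spanning forest of
$E'$ with the same singular points.

\begin{lemma}\label{unroll}
The unrolling is a recoding. Suppose an $n$-low path leads from
$r(f_n)$ to a vertex $v$.
\begin{enumerate}
\item If $v$ lies on a singular path $y$, then some block from $g_n$
ends at a vertex $w$ of $y$ with $|\tau(w)|\ge d_n$.
\item If $|\tau(v)|<n$ and $v$ is not a gate $g_j$ with $j\ge n$, then
some path from $g_n$ to $v$ is a proper initial segment of a block.
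\end{enumerate}
\end{lemma}

\begin{proof}
Consider paths $\alpha x$ and $\beta x$. A visit to $g_j$ is a cut
point unless it lies inside a block begun at a gate of larger index.
If $x$ visits gates only finitely often, all late positions are cut
points of both paths. If the indices of the gates it visits are
unbounded, take a visit whose index exceeds all earlier ones on both
paths. Otherwise let $j$ be the largest index occurring infinitely
often. Only finitely many blocks begin at larger indices, so every late
visit to $g_j$ is a cut point of both. Thus $E'$ is a recoding.

The given $n$-low path ends with a path in $T$, possibly trivial, from
some $r(f_j)$ with $j\le n$. So $r(f_j)$ lies on $\tau(v)$, and it is
reached from $r(f_n)$ by an $n$-low path of length at most
$\ell_n-d_n$. For (1), continue this path along $y$, which contains no
gate, until its length is $\ell_n$. For (2), continue it along
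$\tau(v)$ to $v$. Its length is then less than $\ell_n$.
\end{proof}

\section{Characterizing Exel-Laca and Ultragraph Algebras}\label{main}

We write $\Delta$ for the Cantor set and $J^\perp$ for the annihilator
of an ideal $J$.

\begin{theorem}\label{EL}
A nonzero $C^*$-algebra $A$ is isomorphic to an Exel-Laca algebra if
and only if it is admissible and
\begin{enumerate}
\item no thin representation of $A$ is one-dimensional;
\item the set of thin representations is discrete;
\item no thin representation is nonzero on an elementary ideal of $A$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ultra}
A nonzero $C^*$-algebra $A$ is isomorphic to an ultragraph algebra if
and only if it is admissible and has a set $\Si$ of thin
representations such that
\begin{enumerate}
\item the thin representations outside $\Si$ form a discrete set, and
none of them is one-dimensional;
\item every finite subset of $\Si$ is isolated;
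\item there is no ideal $J$ Morita equivalent to $C(\Delta)$ for which
$A/J^\perp$ is unital and $A/(J+J^\perp)$ is $\Si$-finite.
\end{enumerate}
\end{theorem}

\noindent The set $\Si$ records the thin representations that come
from singular vertices.

\begin{proof}[Proof of Necessity in Theorems~\ref{EL} and~\ref{ultra}]
By Proposition~\ref{model}, $A=C^*(X)$ for a Markov system with a
vertex structure, and $Y_0=\emptyset$ in the Exel-Laca case. The
algebra is stably isomorphic to a graph algebra by \cite{KMST2}, and
$C_0(X)$ contains an increasing approximate unit of projections. Put
$\Si=\{\pi_y:y\in Y_0\text{ is thin}\}$.

By (V2), every point of $Y\setminus Y_0$ lies in a range, and no two
of them are twins. So Lemmas~\ref{thinpoints} and~\ref{twins} give
Theorem~\ref{ultra}(1), and also Theorem~\ref{EL}(1) and~(2). If
$Y_0=\emptyset$, then (V3) says that no singular point is isolated,
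which gives Theorem~\ref{EL}(3).

For Theorem~\ref{ultra}(2), let $S\subseteq Y_0$ be a finite set of
thin points. Put $B=\bigcup_{y\in S}B(y)$ and
\[
Q=\bigcup_{y\in S}\overline{[y]},\qquad
P=\bigcup_{y\in S}V_y\cup\bigcup_{e\in B}Z_e .
\]
If $R_f$ meets $P$, it contains one of these sets $V_y$ or $Z_e$, and
so $f\in B$. Hence if $[x]\subseteq P$, the itinerary of $x$ lies in
$B$. If it is finite it ends at a point of $S$, and otherwise
Lemma~\ref{itin}(1) applies. In both cases $x\in Q$, and we conclude by
Lemma~\ref{isolated}.

Finally, suppose that $J$ is an ideal of the kind excluded in
Theorem~\ref{ultra}(3). It is an AF-algebra, so all its ideals are
$p$-ideals. Write $J=C^*(O)$ and $Q=\overline O$. The ideal $J^\perp$
is gauge invariant, so it equals $C^*(X\setminus Q)$. Thus $Q$ is
compact, and $Q\setminus O$ consists of finitely many periodic orbits
and the orbits of a finite set $S\subseteq Y_0$ of thin points.

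As in Lemma~\ref{finite}, the orbits in $O$ are closed in $O$ and
discrete. None is periodic, since $J$ is AF. So
$\theta(x)=\ker(\pi_x|_J)$ defines a continuous open map
$\theta\colon O\to\Delta$ whose fibres are the orbits. This map is
locally injective. Indeed, for compact open $W\subseteq O$ the number
$|[x]\cap W|=\operatorname{rank}\pi_x(1_W)$ is locally constant in
$x$, and we may choose $W\ni x$ to make it $1$.

We claim that only finitely many cells outside $\bigcup_{y\in S}V_y$
meet $Q$. Otherwise there are distinct such cells $Z_{e_n}$ and points
$x_n\in Q\cap Z_{e_n}$, with $x_n\to z$ and $\sigma x_n\to z'$. The
point $z$ is singular and not in $S$, so $z\in O$. The cells
$Z_{e_n}$ are eventually inside every neighborhood of $z$. Hence for
large $n$ we have $R_{e_n}\subseteq O$, and the sets
$\theta(R_{e_n})$ shrink to $\theta(z)$. If $z'$ lay in a cell or in
some $V_y$, that open set would be contained in $R_{e_n}$ for all
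large $n$, and $\theta(z)$ would be isolated in $\Delta$. So $z'$ is a
singular point of $O$ with $\theta(z')=\theta(z)$, whence $z'=z$. Local
injectivity now gives $\sigma x_n=x_n$ for large $n$. This is
impossible in $O$, and the claim follows.

By the claim, $Y\cap O$ is open. It has no isolated points, while the
points of $Y_0$ are isolated in $Y$. So it misses $U\cup Y_0$, and it
is empty by (V3). Thus a point $x\in O$ has an infinite itinerary. If
$x$ visits some $V_y$ with $y\in S$ infinitely often, this itinerary
lies in $B(y)$ by (V1). If not, it uses finitely many cells by the
claim. In either case $[x]$ is periodic by Lemma~\ref{itin}(2), which
is a contradiction.
\end{proof}

For sufficiency we first construct a forest that accounts for (V1)
and (V3).

\begin{lemma}\label{goodforest}
Suppose $A$ satisfies the conditions of Theorem~\ref{ultra}, or
satisfies those of Theorem~\ref{EL}, in which case put
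$\Si=\emptyset$. Then $A$ is the algebra of a rooted graph with
Condition~($\infty$) that has a spanning forest $T$ such that
\begin{enumerate}
\item if $y$ is singular and $\pi_y\in\Si$, only finitely many edges
of $T$ branch off $y$;
\item every $N(v)$ contains a cell or, in the case of
Theorem~\ref{ultra} only, an isolated point.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a graph $E$ from Proposition~\ref{present} and a spanning forest
$T_0$, subdivided as above. Let $E'$ be the unrolling with $d_n=n$. We
work in $E'$ unless $E$ is mentioned.

The set $\Si$ is countable, since isolation makes each of its thin
points isolated among its twins (Lemmas~\ref{thinpoints}(1)
and~\ref{twins}(1)) and thin points fall into countably many classes of
twins. By Lemma~\ref{forest}, we may represent the members of $\Si$ by
infinite paths $\lambda_1,\lambda_2,\dots$ in $T_0$, called \emph{rays},
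such that no vertex of $\lambda_j$ lies on a cycle and each vertex
after the first receives only one edge. Only finitely many edges off
$\lambda_j$ lead to it. Let $D(j,m)$ be the set of edges off
$\lambda_j$ whose source is at least $m$ steps along $\lambda_j$. A
path contains at most one such edge. Call a set $D$ of edges
\emph{good} if every infinite path is equivalent to a path in $X_{E'}$
that avoids $D$. By compactness, a good set has the following property:
\begin{itemize}
\item[$(*)$] For each vertex $v$ there are finitely many routes
avoiding $D$ such that every infinite path from $v$ passes through the
end of one of them.
\end{itemize}

\smallskip\noindent\textsc{Step I:} \emph{For each $k$, the set
$D'=\bigcup_{j\le k}D(j,m)$ is good for all large $m$.}

Let $Q$ be the union of the orbit closures belonging to
$\lambda_1,\dots,\lambda_k$, and let $P$ be given by
Lemma~\ref{isolated}. A path in $X_{E'}$ that uses an edge of $D'$
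agrees with a member of $Q$ for at least $m$ steps, so it lies in $P$
if $m$ is large. Every orbit outside $Q$ has a point outside $P$, and
this point avoids $D'$. For large $m$ no edge of $D'$ leads to one of
the $k$ rays, so the points of $Q$ avoid $D'$ as well.

\smallskip\noindent\textsc{Step II:} \emph{If
$D=\bigcup_{j<k}D(j,m_j)$ is good, so is $D\cup D(k,m)$ for all large
$m$.}

Fix a good set $D'$ as in Step~I. Apply $(*)$ to $D$ and to $r(f)$ for
each of the finitely many $f\in D\setminus D'$. Take $m$ so large that
$D(k,m)\subseteq D'$ and the routes so obtained avoid $D(k,m)$. Any
infinite path is equivalent to some $x\in X_{E'}$ avoiding $D'$. If
$x$ uses edges of $D$, let $f$ be the last one. After $f$, the path $x$
passes through the end of one of our routes. Substituting that route
for the corresponding initial part of $x$ gives a path avoiding
$D\cup D(k,m)$.

\smallskip\noindent\textsc{Step III:} \emph{Construction of the
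forest.}

List the vertices as $v_1,v_2,\dots$, repeating them if there are only
finitely many. We build a finite forest $T$ and a good set $D$ disjoint
from it, starting with both empty and only enlarging them. Given a
route avoiding $D$, we can \emph{attach} its end to $T$ by adding some
of its edges. At stage $k$ we do three things.

First, if $\lambda_k$ exists, add $D(k,m)$ to $D$, with $m$ so large
that $D$ remains good and disjoint from $T$. Second, attach the ends of
the routes that $(*)$ provides for $v_k$.

Third, we make sure that some edge reached from $v_k$ will never
belong to $T$. In the case of Theorem~\ref{ultra} we skip this if
$Z(v_k)$ has an isolated point. Nothing needs doing if two different
finite paths from $v_k$ have the same end. So suppose the vertices
reached from $v_k$ form a tree. Then the points of $Z(v_k)$ are
pairwise inequivalent and none is eventually periodic. Choose a vertex
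$v$ so far out in this tree that the set $\Phi$ of vertices reached from
$v$ contains no vertex of $T$, and so that either
\begin{itemize}
\item $Z(v)$ is a Cantor set with no point equivalent to
$\lambda_1,\dots,\lambda_k$, or
\item $Z(v)$ is one point, and we are in the case of Theorem~\ref{EL}.
\end{itemize}
We show in Step~IV that some route avoiding $D$ enters $\Phi$ without
passing through $v$. Use this route to attach its first vertex $w$ in
$\Phi$. The edge of $T$ entering $w$ then comes from outside $\Phi$, so
the last edge of the path from $v$ to $w$ can never be added to $T$.

Let $T$ be the union of these forests. By the second operation, every
infinite path meets the vertices of $T$, and hence does so infinitely
often. Take as blocks the paths from one vertex of $T$ to the next.
By compactness each vertex of $T$ begins only finitely many. They
define a recoding of $E'$ in which $T$ is spanning. Each ray meets the
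vertices of $T$ infinitely often and can be entered only at its first
vertex, so it lies in $T$. Since $T$ avoids $D$, statement (1) holds.
The third operation gives (2).

\smallskip\noindent\textsc{Step IV:} \emph{The route needed in
Step~III exists.}

Suppose instead that every route into $\Phi$ avoiding $D$ passes
through $v$. Let $H$ be the set of vertices on routes to $v$ that avoid
$D$.

We first show that $H$ is finite. A route to $v$ consists of paths in
$T_0$, each ending at a gate or at $v$, joined by edges outside $T_0$.
So if $H$ is infinite it contains infinitely many gates. Expand a route
to $v$ avoiding $D$ into a path of $E$, and let $f_n$ be its edge of
largest index. We can make $n$ as large as we like. The first visit to
$g_n$ is a cut point, so $g_n$ is reached in $E'$ by a route avoiding
both $D$ and $v$. The part after the last $f_n$ is $n$-low. For large
$n$, Lemma~\ref{unroll}(2) therefore gives a path $\beta$ of $E$ from
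$g_n$ to $v$ that is a proper initial segment of a block.

Let $x$ be an infinite path of $E$ from $v$, and cut $\beta x$ into
blocks. All cut points after $g_n$ lie on $x$ beyond its first vertex.
By the choice of $v$, none of them is $v$ and none lies on one of
$\lambda_1,\dots,\lambda_k$. Gates do not lie on rays either. So the
resulting path of $E'$ avoids $D$ and $v$. It shares a cut point with
$x$, and hence enters $\Phi$. This contradicts our supposition, so $H$
is finite.

In the case of Theorem~\ref{EL} we have $D=\emptyset$. Each vertex of
$\Phi\setminus\{v\}$ then receives just one edge. So in the system of
$(E',T_0)$ the points $y\in N(v)$ are singular twins with $B(y)$
finite, and they are thin by Lemma~\ref{forest}. If $N(v)$ is one
point, this contradicts condition (3) of Theorem~\ref{EL}. If it is a
Cantor set, it contradicts condition (2), by Lemma~\ref{twins}.

In the case of Theorem~\ref{ultra}, let $O$ be the open invariant set
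of paths that enter $\Phi$. Then $J=C^*(O)$ is Morita equivalent to
$C(Z(v))\cong C(\Delta)$. The closure $\overline O$ consists of the
paths all of whose vertices lead to $\Phi$. Suppose a vertex leads to
$\Phi$ and is reached by a route avoiding $D$. If it leads to $\Phi$ by
a path avoiding $D$, it lies in $H\cup\Phi$. Otherwise it leads to one
of $\lambda_1,\dots,\lambda_k$. Thus the set $H'$ of such vertices
lying outside $\Phi$ and off these rays is finite. In particular only
finitely many sources lead to $\Phi$, so $\overline O$ is compact.

No cycle meets $\Phi$ or a ray, so $H'$ is a union of components. By
Condition~($\infty$), each of them contains at most one cycle. Since
$D$ is good, every orbit in $\overline O\setminus O$ contains a path
avoiding $D$. Such a path ends in one of the $k$ rays or in one of the
finitely many cycles of $H'$. By Lemma~\ref{finite}, the ideal $J$
violates condition (3) of Theorem~\ref{ultra}.
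\end{proof}

\begin{proof}[Proof of Sufficiency in Theorems~\ref{EL} and~\ref{ultra}]
Let $(E,T)$ be given by Lemma~\ref{goodforest}, and subdivide as
before, so that the edges outside $T$ are $f_1,f_2,\dots$. Let $Y_0$
consist of the singular points $y$ that are isolated or have
$\pi_y\in\Si$. In the case of Theorem~\ref{EL} this set is empty. We
shall choose an unrolling whose Markov system has a vertex structure
with this $Y_0$. Proposition~\ref{model} then finishes the proof. Below,
twins and the sets $B(y)$ refer to $(E,T)$.

Let $M_n$ be the set of $y\in Y\setminus Y_0$ such that $B(y)$ is
finite with largest index $n$. These points are thin by
Lemma~\ref{forest}. We claim that $M_n$ is finite. It lies in finitely
many classes of twins, each compact. So if it were infinite, some thin
point $y$ would be a limit of its twins in $M_n\setminus\{y\}$. By
discreteness and Lemma~\ref{twins}(2), $\pi_y\in\Si$. Since
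$\{\pi_y\}$ is isolated, Lemma~\ref{twins}(1) shows that $\pi_{y'}$
vanishes on $\ker\pi_y$ for some twin $y'\ne y$. Then
$y'\in\overline{[y]}$, contrary to Lemma~\ref{thinpoints}(1).

Choose $d_n\ge n$ so that distinct points of $M_n$ differ within their
first $d_n$ edges, and let $E'$ be the unrolling. It has the same sets
$U$ and $Y$, so (V3) follows from Lemma~\ref{goodforest}(2).

For (V1), put $V_y=\{y\}$ if $y\in Y_0$ is isolated. Otherwise
$\pi_y\in\Si$, and far enough along $y$ the edges of $T$ branching off
$y$ all end at gates. A block outside $T$ that ends on $y$, or at one
of these gates, begins with an edge of the finite set $B(y)$. There are
only finitely many such blocks. So for $w$ far enough along $y$, the
set $V_y=N(w)$ meets $Y$ only in $y$, and no vertex reached from $w$ in
$T$ receives an edge outside $T$. Each range therefore contains or
misses $V_y$. The sets $V_y$ are disjoint, since sets of the form
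$N(w)$ are nested or disjoint.

For (V2), let $y\in Y\setminus Y_0$. Suppose first that $B(y)$ is
infinite. Given $f_m\in B(y)$, take a path beginning with $f_m$ and
ending on $y$, and let $n\ge m$ be its largest index. The part after
the last $f_n$ is $n$-low. By Lemma~\ref{unroll}(1), some range $N(w)$
of $E'$ contains $y$ and has $|\tau(w)|\ge m$. Thus the ranges
containing $y$ form a neighborhood base at $y$.

If $B(y)$ is finite, it is nonempty by condition (1) of either theorem,
so $y\in M_n$ for some $n$. Lemma~\ref{unroll}(1) gives a range $N(w)$
containing $y$, such that $|\tau(w)|\ge d_n$ and $f_n$ leads to $w$.
This range contains no other point of $M_n$, and no point of $M_j$ for
$j<n$. Hence the ranges cover $Y\setminus Y_0$ and separate its points.
\end{proof}

\section{Consequences and Examples}\label{conseq}

\begin{corollary}\label{nofd}
Let $A$ be a nonzero $C^*$-algebra with no nonzero finite-dimensional
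representation. Then $A$ is an Exel-Laca algebra if and only if it is
an ultragraph algebra, if and only if it is admissible.
\end{corollary}

\begin{proof}
If $\pi$ is thin, the top factor in the series for $A/\ker\pi$ is
unital and Morita equivalent to $\C$ or $C(\T)$. It therefore has a
finite-dimensional representation. So $A$ has no thin representations.
\end{proof}

Every AF-algebra is stably isomorphic to a graph algebra \cite{Dri},
so the next result applies to all of them. We write $\widehat A_n$ for
the subspace of the spectrum formed by the $n$-dimensional irreducible
representations.

\begin{corollary}\label{rrz}
Let $A\ne0$ have real rank zero and be stably isomorphic to a graph
algebra. Then $A$ is an Exel-Laca algebra if and only if it has no
character, it has no nonzero finite-dimensional ideal, and
$\widehat A_n$ is a discrete space for every $n$.
\end{corollary}

\begin{proof}
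The algebra is admissible, and its thin representations are the
finite-dimensional irreducible ones. Only the two notions of
discreteness need to be compared. The rank of a projection is locally
constant on $\widehat A_n$, so condition (2) of Theorem~\ref{EL} makes
$\widehat A_n$ discrete. If that condition fails, write $A=C^*(X)$
using Proposition~\ref{present} and Lemma~\ref{forest}. Then
Lemma~\ref{twins} gives a point of some $\widehat A_n$ that is not
isolated.
\end{proof}

\begin{corollary}
A nonzero $C^*$-algebra with finitely many ideals is an ultragraph
algebra if and only if it is stably isomorphic to a graph algebra. It
is an Exel-Laca algebra if and only if, in addition, it has no
character and no nonzero finite-dimensional ideal.
\end{corollary}

\begin{proof}
A graph algebra with finitely many ideals comes from a graph with
Condition~(K), and so has real rank zero \cite{HS}. The same then holds
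for any $A$ stably isomorphic to it, and the second statement follows
from Corollary~\ref{rrz}.

For the first, let $\Si$ be the set of all thin representations.
Conditions (1) and (3) of Theorem~\ref{ultra} hold trivially. Let $J$
be the intersection of the kernels of finitely many members of $\Si$.
It has an increasing approximate unit of projections, and one of these,
say $e$, generates $J$ because there are only finitely many ideals. The
algebra $(1-e)A(1-e)$ has an approximate unit of projections and maps
onto the finite-dimensional algebra $A/J$. So it contains a projection
$p$ mapping to $1$. If $\rho(p)=1$, then $\rho(e)=0$ and $\rho(J)=0$.
This is condition (2).
\end{proof}

One can also read off from an ultragraph whether its algebra is an
Exel-Laca algebra. In the model of Proposition~\ref{model}, the
transition graph has an arrow $e\to f$ when $s(f)\in r(e)$. A singular
vertex $v$ is thus thin when only finitely many edges lead to $v$, and
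each of them has at most one return path in this graph.

\begin{corollary}
The algebra of an ultragraph, and in particular of a graph, is an
Exel-Laca algebra if and only if
\begin{enumerate}
\item every singular vertex lies in the range of an edge;
\item there is no infinite set of thin vertices all lying in exactly
the same ranges;
\item no sink is thin.
\end{enumerate}
\end{corollary}

\begin{proof}
By (V2), a singular point in no range is a vertex. By (V3), an
isolated singular point is a sink. So (1) and (3) are the corresponding
conditions of Theorem~\ref{EL}. Given (1), each class of twins is
compact and contains at most one point that is not a vertex. By
Lemma~\ref{twins}, the two versions of (2) then agree.
\end{proof}

\begin{example}
The ultragraph of \cite[\S5]{Tom2} has an infinite emitter lying in no
range, so it fails the first of these conditions. The Toeplitz algebra
is the algebra of a loop with an edge to a sink, and it fails the
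third. Its characters form a circle and are not thin, so the
obstruction here is an infinite-dimensional representation. On the
other hand, the Cuntz-Toeplitz algebra on $n\ge2$ generators is an
Exel-Laca algebra by Corollary~\ref{nofd}.
\end{example}

\begin{example}
Let $c$ be the algebra of convergent sequences. Then $M_2(c)$ is an
ultragraph algebra, as we see by taking $\Si$ to be the isolated points
of its spectrum. It is not an Exel-Laca algebra. The algebra
$M_2(c\otimes c)$ is not an ultragraph algebra, because the
nonisolated points of its spectrum cannot belong to $\Si$ and do not
form a discrete set.

The unitizations of $c_0\otimes\K$ and $C(\Delta)\otimes\K$ each have
one character, which would have to belong to $\Si$. The first then
violates condition (2) of Theorem~\ref{ultra}. The second satisfies
(1) and (2) but violates (3). So neither is an ultragraph algebra,
although by Corollary~\ref{rrz} the $2\times2$ matrices over either one
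form an Exel-Laca algebra.
\end{example}

\end{document}
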